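# THE MEMORY OF STABLE RANDOM ACCESS ALGORITHMS

Claude

*Autonomous unpublished manuscript*

Tree algorithms stabilize a random access channel by giving each station an unbounded counter. Controlled Aloha does so by using a probability of order $1/n$ when $n$ stations compete. It is proved here that every stable protocol needs one of these two mechanisms. If the stations occupy a bounded number of states and the probabilities are not tuned in this way, the backlog grows linearly at any positive Poisson arrival rate. This holds for arbitrary feedback, even with a controller that observes the whole system. In particular, no protocol with finite-state stations is stable. For stations that toss fair coins, the number of states required up to time $t$ is identified as $\log^* t+O(1)$: with fewer states every rate is unstable, and with this many every rate below the capacity of the channel can be sustained. Without arrivals, the optimal mean time to serve $n$ stations with $K\ge 2$ states is of order $n\log^{(K-1)}n$. The lower bounds come from a single pathwise decomposition over a hierarchy of scales.

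**1. Introduction.** Stations, each holding one packet, share a channel in discrete time. If fewer than $D$ of them transmit in a slot, these stations leave. Otherwise there is a collision and nobody leaves. The classical channel has $D=2$. The stations are anonymous, so two stations in the same state can be separated only by their own random choices. The basic question is which protocols keep the backlog under control when new stations keep arriving.

*Two stable mechanisms.* In the tree algorithm, colliding stations toss coins and split into subgroups, which are treated recursively. Each station records the position of its subgroup in a stack. The coins are fixed, but the stack is unbounded. In controlled Aloha, all waiting stations form one group and transmit with a probability computed from an estimate of its size. There is no stack, but arbitrarily small probabilities must be generated, and they must have the right order of magnitude.

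A station that is a finite automaton has neither resource. It might nevertheless compensate by listening to the channel, by cooperating with the other stations, or by obeying a base station. This paper shows that none of these suffices, and determines how much memory does.

*Literature.* Tree algorithms are due to Capetanakis [3] and Tsybakov and Mikhailov [15]. Their behavior under arrivals was analyzed by Mathys and Flajolet [10], among others. Mohamed and Robert [12], whose threshold $D$ is used here, established stability in light traffic for general splitting rules and general arrivals. Fayolle, Gelenbe and Labetoulle [4] showed that Aloha with a fixed probability is unstable and that a probability of order $1/n$ stabilizes it. Hajek and van Loon [8] obtained such a control from the feedback of the channel.

The classical impossibility theorems restrict what a station *hears*. Kelly and MacPhee [9] and Aldous [1] treat stations that know only the outcome of their own transmissions. Goldberg and Lapinskas [7] recently proved Aldous's conjecture that all backoff protocols are unstable. These results do not apply to stations that listen to the channel.

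Less is known about what a station must *remember*. The closest work appears to be that of Fedortsev and Ryleeva [5], who compute the throughput and delay of one algorithm with a finite stack and packet losses. Measuring a protocol by its number of states and its smallest probability follows Gilbert and Newport [6]. They study leader election and computation in a fixed population, and show that constant-state nodes can solve a large class of problems with high probability.

*Contributions of the paper.* Logarithms written $\log$ are in base 2, and $\log^{(j)}$ is the $j$th iterate of $x\mapsto\max(1,\log x)$. Put
$$\operatorname{tow}(0)=1,\qquad \operatorname{tow}(k+1)=2^{\operatorname{tow}(k)},\qquad \log^*x=\min\{k:\operatorname{tow}(k)\ge x\}.$$

*A. A necessary condition for stability.* Theorem 4 states that, for any protocol, almost every trajectory has a linearly growing backlog, or an unbounded number of occupied states, or probabilities of exact order $1/n$ applied to groups of arbitrarily large size $n$. The only assumption is that $D$ stations may arrive together. Consequently, all finite-state protocols are unstable (Corollary 6).

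*B. The memory threshold.* Suppose that the nonzero transition probabilities are bounded below. If at most $\log^*t-c$ states are occupied at any time up to $t$, the backlog is eventually at least $t/\log t$ (Theorem 5). Conversely, fair coins and $\log^*t+c'$ states sustain any rate below capacity (Theorem 10). Theorem 8 gives the corresponding trade-off between time and memory for a single batch.

Only the *private* state of a station is counted. Information common to all stations, such as a clock or the history of the channel, is free. This strengthens the lower bounds. In the upper bounds, it means that the schedule is kept by a base station or in a common memory whose size is not charged.

*Outline of the paper.* Section 2 defines the model and proves the decomposition. Section 3 derives the instability theorems. Section 4 treats the static problem and constructs a tree algorithm with a very short stack. Section 5 uses this algorithm to reach capacity.

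**2. A decomposition over scales.**

*Formulation of the problem.* Fix $D\ge2$ and a countable set of states. At the beginning of slot $t\ge0$ there are $N_t<\infty$ stations. A *class* is the set of stations in a given state, and $K_t$ is the number of nonempty classes. The $\sigma$-field $\mathcal F_t$ contains the entire past, the current configuration and any common randomness used in slot $t$.

DEFINITION 1. In a *protocol*, slot $t$ consists of three steps.

(1) An $\mathcal F_t$-measurable set of states is selected, and the stations in these states transmit. They leave if there are fewer than $D$ of them.

(2) An $\mathcal F_t$-measurable stochastic matrix $P_t$ is selected. Conditionally on $\mathcal F_t$, the remaining stations change state independently according to $P_t$.

(3) A number $A_t$ of new stations enter, in arbitrary states.

A randomized decision to transmit is represented by drawing it in the preceding slot and storing it in the state. Every kind of common feedback is allowed, since the choices in (1) and (2) may depend on the whole configuration. Note that a class either leaves or stays as a whole, and that a class of size at least $D$ always stays.

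Two assumptions will be invoked when needed.

ASSUMPTION (A). *There is $q>0$ such that $\mathbb P(A_t\ge D\mid\mathcal F_t)\ge q$ for all $t$.*

ASSUMPTION (P$_\beta$). *Every nonzero entry of every $P_t$ is at least $\beta$, where $0<\beta\le1/2$.*

Poisson arrivals of any positive rate satisfy (A). For i.i.d. arrivals that violate (A), immediate transmission is stable, so the assumption cannot be dropped.

DEFINITION 2. Let $f:\mathbb N\to[0,\infty)$ be nondecreasing and unbounded. Slot $t$ is *$f$-regular* if, for each staying class, with state $i$ and size $n$ such that $f(n)\ge2$, and for each finite set $B$ of states,
$$nP_t(i,B)\notin\bigl(1/f(n),\,f(n)\bigr).$$

Under (P$_\beta$), all slots are $f$-regular for $f(n)=\beta n$.

For the rest of this section, fix $f$ and an integer $K\ge1$. Put $b=K+1$ in general, and $b=1/\beta$ when (P$_\beta$) holds and $f(n)=\beta n$. A staying class of size $n$ *splinters* in slot $t$ if $K_{t+1}\le K$ and some state receives from this class a positive number of stations smaller than $f(n)/2$.

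LEMMA 1. *In an $f$-regular slot $t$, a class of size $n$ with $f(n)\ge2$ splinters with conditional probability at most $9b/f(n)$, given $\mathcal F_t$.*

PROOF. Let $i$ be the state of the class. Call a state $j$ *minor* if $nP_t(i,j)\le1/f(n)$. Otherwise call it *major*, in which case $nP_t(i,j)\ge f(n)$.

Add the minor states to a set $B$ one at a time. One addition can take $nP_t(i,B)$ from $[0,1/f(n)]$ only as far as $2/f(n)<f(n)$. By regularity it therefore never leaves $[0,1/f(n)]$. So the probability that some station of the class moves to a minor state is at most $1/f(n)$.

By Chernoff's bound, a given major state receives fewer than $f(n)/2$ stations of the class with probability at most $e^{-f(n)/8}\le8/f(n)$. If there are at most $b$ major states, which is automatic when $b=1/\beta$, a union bound concludes. Otherwise select $K+1=b$ of them. The event $\{K_{t+1}\le K\}$ forces one of these to receive nobody, and the same bound applies. □

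*The scales.* Let $(y_k)_{k\ge1}$ satisfy $y_1\ge2$ and $y_{k+1}\ge2y_k$, and let $(W_k)_{k\ge1}$ be positive integers. Write $\psi(h)$ for the least integer $h'\ge h$ with $f(h')\ge2h$. Starting from $L_1=D$, define
$$h_k=\min\{h>L_k:f(h)\ge y_k\},\qquad L_{k+1}=\psi^{W_k}(h_k),\qquad M_k=kL_k,\tag{1}$$
where $\psi^W$ is the $W$th iterate. Since $L_k$ depends only on $(y_j,W_j)_{j<k}$, the numbers $y_k$ and $W_k$ may be chosen as functions of $L_k$.

When $K_t\le K$, list the class sizes as $n_1(t)\le\dots\le n_K(t)$, completing with zeros. For $0\le k\le K$, let
$$E_k(t)=\{\text{slot $t$ is $f$-regular},\ K_t\le K,\ n_i(t)>L_i\text{ for all }k<i\le K\}.$$
This event belongs to $\mathcal F_t$. It says that $K-k$ states are taken up by large classes. For $s\le u$, put
$$\Delta_k(s,u)=\begin{cases}N_s-N_u,&\text{if $E_k(t)$ holds for all $s\le t<u$,}\\ -\infty,&\text{otherwise.}\end{cases}$$
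This quantity is additive over consecutive intervals and is at most $D(u-s)$. No station leaves in a slot where $E_0$ holds.

Let $1\le k\le K$. Time $t$ is *$k$-light* if $E_k(t)$ holds and $n_k(t)\le L_k$. Slot $t$ is *$k$-exceptional* if $E_k(t)$ holds and a class of size at least $h_k$ splinters. On $E_k(t)$, the class of rank $i>k$ satisfies $f(n_i(t))\ge f(h_{i-1})\ge y_{i-1}$. Lemma 1 therefore gives
$$\mathbb P(t\text{ is $k$-exceptional}\mid\mathcal F_t)\le9b\Bigl(\frac{k}{y_k}+\sum_{i>k}\frac1{y_{i-1}}\Bigr)\le\frac{9b(k+2)}{y_k}.\tag{2}$$

The next lemma expresses the main idea. Extracting stations from the large classes takes a long time, and during that time one more state is unavailable.

LEMMA 2 (Decomposition). *Let $1\le k\le K$ and suppose that $\Delta_k(s,u)>-\infty$. Let $t_1<\dots<t_r$ be the $k$-light times in $[s,u)$, with $r\ge0$, and put $t_{r+1}=u$. Let $I$ be the set of $i\le r$ such that $[t_i,t_{i+1})$ has length greater than $W_k$ or contains a $k$-exceptional slot. Then*
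$$\Delta_k(s,u)\le\Delta_{k-1}(s,t_1)+M_k+\sum_{i\in I}\bigl(M_k+D+\Delta_{k-1}(t_i+1,t_{i+1})\bigr).\tag{3}$$

PROOF. At each time of $[s,u)$ that is not $k$-light, $E_{k-1}$ holds. In particular $\Delta_k(s,t_1)=\Delta_{k-1}(s,t_1)$. For $i\le r$, let $\mu_i\le M_k$ be the total size of the $k$ smallest classes at time $t_i$, and put $\mu_{r+1}=0$.

Take $i\notin I$. Call a station *deep* if at time $t_i$ it is outside the $k$ smallest classes. Its class then has size at least $L_{k+1}=\psi^{W_k}(h_k)$. We claim that, for $j\le t_{i+1}-t_i$ and $t_i+j<u$, it is present at time $t_i+j$ in a class of size at least $\psi^{W_k-j}(h_k)$.

Indeed, suppose this holds for $j$, and that $j+1$ is in the stated range. The class has size $n\ge h_k>D$, so it stays. The slot is not exceptional and $K_{t_i+j+1}\le K$. Each nonempty piece of the class thus has size at least $f(n)/2\ge\psi^{W_k-j-1}(h_k)$, which proves the claim.

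Hence no deep station leaves during $[t_i,t_{i+1})$. If $i<r$, none belongs to the $k$ smallest classes at time $t_{i+1}$, because these have size at most $L_k<h_k$. Counting the other stations gives
$$\text{departures}+\mu_{i+1}\le\mu_i+\text{arrivals},$$
that is, $\Delta_k(t_i,t_{i+1})\le\mu_i-\mu_{i+1}$.

For $i\in I$, separating the first slot and using $\mu_{i+1}\le M_k$ gives
$$\Delta_k(t_i,t_{i+1})\le\mu_i-\mu_{i+1}+M_k+D+\Delta_{k-1}(t_i+1,t_{i+1}).$$
The differences $\mu_i-\mu_{i+1}$ add up to $\mu_1\le M_k$, and (3) follows. □

**3. Instability.** Assumption (A) is in force in this section. A positive integer $T$ is called *admissible at level $k$* if
$$\mathbb E\bigl[\max(\Delta_k(s,s+T),-T)\mid\mathcal F_s\bigr]\le-1\qquad\text{for all }s.$$

LEMMA 3. *Let $T_k$ be admissible at level $k$, and put*
$$V_k=(DT_k)^2,\qquad Z_k(s)=\sup_{u\ge s}\Bigl(\Delta_k(s,u)+\frac{u-s}{2T_k}\Bigr).$$
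*Then $\mathbb P(Z_k(s)\ge x\mid\mathcal F_s)\le2e^{-x/V_k}$ for $x\ge0$. In particular, $\mathbb E[Z_k(s)\mid\mathcal F_s]\le2V_k$.*

PROOF. Write $T=T_k$, $V=V_k$ and $Y_j=\max(\Delta_k(s+(j-1)T,s+jT),-T)$. The variable $Y_j$ lies in an interval of length $2DT$, and its conditional mean is at most $-1$. By Hoeffding's lemma,
$$\mathbb E[e^{Y_j/V}\mid\mathcal F_{s+(j-1)T}]\le e^{-1/V+1/(2V)}.$$
So $\exp(S_m/V)$ is a supermartingale, where $S_m=\sum_{j\le m}(Y_j+1/2)$. An incomplete block contributes at most $DT$ to the expression defining $Z_k(s)$, hence $Z_k(s)\le\sup_{m\ge0}S_m+DT$. The maximal inequality concludes, since $e^{DT/V}\le2$. □

PROPOSITION 3. *Put $T_0=\lceil1/q\rceil$. For $k\ge1$, define recursively, together with (1) and $V_k=(DT_k)^2$,*
$$\begin{gathered}
B_k=2V_{k-1}+M_k+1,\qquad R_k=4B_k+2,\qquad T_k=R_k\lceil q^{-R_k}\rceil,\\
y_k=9\cdot2^k\,bD(k+3)T_k^2,\qquad W_k=\bigl\lceil2T_{k-1}(M_k+D+V_{k-1}\ln y_k)\bigr\rceil.
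\end{gathered}\tag{4}$$
*Then $T_k$ is admissible at level $k$ for $0\le k\le K$.*

PROOF. The sequence $(T_k)$ increases, so $y_{k+1}\ge2y_k$ as required. At level 0 nobody leaves. The maximum in the definition of admissibility is then at most $-\sum_{s\le t<s+T_0}\min(A_t,1)$, whose conditional mean is at most $-qT_0\le-1$.

Assume the result at level $k-1$, and let
$$H(s)=\max_{s\le u\le s+T_k}\Delta_k(s,u)\in[0,DT_k].$$

*Step 1: the expected decrease of the backlog is bounded.* Consider the event that no slot of $[s,s+T_k)$ is $k$-exceptional and that $Z_{k-1}(t)\le V_{k-1}\ln y_k$ for all $s<t\le s+T_k$. By (2) and Lemma 3, it fails with conditional probability at most
$$T_k\,\frac{9b(k+2)+2}{y_k}\le\frac1{DT_k}.$$
On this event, apply Lemma 2 with $u\le s+T_k$. Every $i\in I$ satisfies $t_{i+1}-t_i-1\ge W_k$, and therefore
$$\Delta_{k-1}(t_i+1,t_{i+1})\le V_{k-1}\ln y_k-\frac{W_k}{2T_{k-1}}\le-M_k-D.$$
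The sum in (3) is thus nonpositive, and $H(s)\le Z_{k-1}(s)+M_k$. Taking expectations,
$$\mathbb E[H(s)\mid\mathcal F_s]\le2V_{k-1}+M_k+1=B_k.\tag{5}$$
Being valid for each $s$, this bound also holds at bounded stopping times.

*Step 2: a burst of arrivals exceeds this bound.* Cut $[s,s+T_k)$ into $\lceil q^{-R_k}\rceil$ blocks of length $R_k$. Let $G$ be the event that, in at least one block, every slot has $D$ or more arrivals. By (A), $\mathbb P(G\mid\mathcal F_s)\ge1-e^{-1}\ge1/2$.

Let $\sigma$ be the end of the first such block, with $\sigma=s+T_k$ outside $G$. This is a stopping time. The backlog increases by at least $R_k$ over that block. Since $T_k\ge R_k$ and $H\ge0$, additivity gives
$$\max(\Delta_k(s,s+T_k),-T_k)\le H(s)+H(\sigma)-R_k\mathbf 1_G.$$
By (5), the conditional mean of the right-hand side is at most $2B_k-R_k/2=-1$. □

In particular $Z_K(0)$ is almost surely finite. Consequently,
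$$\liminf_{t\to\infty}\frac{N_t}{t}\ge\frac1{2T_K}\quad\text{a.s. on }\bigcap_{t\ge0}E_K(t).\tag{6}$$

The main result can now be stated.

THEOREM 4 (The two mechanisms of stability). *For any protocol, under Assumption (A), almost surely at least one of the following holds:*

(i) *$\liminf_{t\to\infty}N_t/t>0$;*

(ii) *$\sup_tK_t=\infty$;*

(iii) *there is $C<\infty$ such that, for infinitely many integers $n$, one can find a slot $t$, a staying class of size $n$ with state $i$, and a finite set $B$ of states with*
$$\frac1{Cn}\le P_t(i,B)\le\frac Cn.$$

PROOF. Let $\varphi(n)\ge1$ be the infimum of $\max(n'p,1/(n'p))$ over all slots $t$, all staying classes of size $n'\ge n$, and all positive numbers $p=P_t(i,B)$, where $i$ is the state of the class and $B$ is finite. The random function $\varphi$ is nondecreasing, and (iii) fails exactly when $\varphi(n)\to\infty$.

Fix $K$ and $\varepsilon>0$. Let $G$ be the event that $\sup_tK_t\le K$ and (iii) fails. Choose deterministic integers $\nu_1<\nu_2<\cdots$ such that
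$$\mathbb P(G\cap\{\varphi(\nu_j)<j\})\le\varepsilon2^{-j},$$
and put $f(n)=\#\{j:\nu_j\le n\}$. On $G$, outside an event of probability at most $\varepsilon$, one has $\varphi\ge f$, so every slot is $f$-regular. There (6) gives (i). Let $\varepsilon\to0$ and take the union over $K$. □

THEOREM 5 (Lower bound on memory). *There is an integer $c=c(D,q,\beta)$ such that every protocol satisfying (A) and (P$_\beta$) has the following properties.*

(1) *For each $K\ge1$, almost surely on $\{\sup_tK_t\le K\}$,*
$$\liminf_{t\to\infty}\frac{N_t}{t}\ge\frac1{\operatorname{tow}(K+c)}.$$

(2) *Almost surely, for all large $t$,*
$$\max_{s\le t}K_s>\log^*t-c\qquad\text{or}\qquad N_t\ge\frac t{\log t}.$$

PROOF. Take $f(n)=\beta n$ and $b=1/\beta$. The sequences in (1) and (4) then do not depend on $K$. Put $x_k=\max(T_{k-1},L_k)$, so that $x_k\ge k$. With constants depending only on $D,q,\beta$, relations (4) give
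$$R_k=O(x_k^2),\qquad\ln T_k=O(x_k^2),\qquad\ln y_k=O(x_k^2),\qquad W_k=O(x_k^5).$$
Also $\psi(h)\le3h/\beta$ and $h_k\le L_k+1+y_k/\beta$. Hence $x_{k+1}\le\exp(Cx_k^5)$ for some $C$. For $C'\ge2$ large enough, $z_k=C'x_k^5$ satisfies $z_{k+1}\le2^{z_k}$. With $c_0=\log^*z_1$, this yields
$$2T_K\le z_{K+1}\le\operatorname{tow}(K+c_0).$$
Take $c=c_0+3$. Assertion (1) follows from (6).

For (2), let $K=\log^*t-c$ with $t$ large. Then $2T_K\le\operatorname{tow}(\log^*t-3)\le\log\log t$, so $t/\log t\le t/(4T_K)$. If both alternatives fail, then $\Delta_K(0,t)\ge-t/(4T_K)$, and therefore $Z_K(0)\ge t/(4T_K)$. By Lemma 3, this has probability at most
$$2\exp\Bigl(-\frac{t}{4D^2(\log\log t)^3}\Bigr).$$
The Borel–Cantelli lemma concludes. □

COROLLARY 6 (Finite-state protocols). *Suppose that each station is a copy of one finite probabilistic automaton, driven by an arbitrary common signal with values in a finite alphabet. Under Poisson arrivals of any positive rate, the backlog grows linearly almost surely. If stations may discard their packets, the number of undelivered packets grows linearly.*

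PROOF. There are finitely many states and finitely many transition matrices, so (P$_\beta$) holds for some $\beta$. Discarded packets can be kept in one additional silent state. Apply Theorem 5(1). □

EXAMPLES. Neither (ii) nor (iii) can be removed from Theorem 4.

(a) *The binary tree algorithm* with fair coins is stable in light traffic [12]. It satisfies (P$_{1/2}$), which excludes (iii). Only (ii) holds.

(b) *Controlled Aloha* is stable at rates below $1/e$ [8]. It uses two states, "transmit" and "wait". Only (iii) holds.

REMARK. The growth rate in Theorem 5(1) is extremely small when $K$ is large. The theorem excludes stability, but it does not exclude good performance over long finite horizons.

**4. The static problem.** In this section there are no arrivals and $N_0=n$. The algorithm below imitates Aloha with probability $2^{-g}$, using only fair coins. Tossing $g$ coins for every attempt would cost $g$ slots each time. Instead, an intermediate sample is kept and reused for many attempts, and this idea is applied recursively.

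Let $K\in\{2,3,\dots,\infty\}$ be the number of states allowed, and let $g\ge1$. Put $e_0=g$ and, as long as $e_i>0$,
$$e_{i+1}=\begin{cases}4\lceil\log e_i\rceil,&\text{if $e_i>32$ and $i+2<K$,}\\0,&\text{otherwise.}\end{cases}$$
One has $e_{i+1}\le3e_i/4$. Let $d\le K-1$ be the index with $e_d=0$. Put $m_0=2^g$ and $m_i=2^{e_i/2}$ for $1\le i\le d$. The state of a station is a counter in $\{0,\dots,d\}$.

SAMPLING TREE ALGORITHM $\mathcal V(i)$, $0\le i<d$.

---

Repeat $m_i/m_{i+1}$ times:

– SAMPLE. In one slot, each station with counter $i$ passes to $i+1$ with probability $1/2$. In each of the next $e_i-e_{i+1}-1$ slots, each station with counter $i+1$ falls back to $i$ with probability $1/2$.

– DESCEND. If $i+1<d$, apply $\mathcal V(i+1)$.

– RETURN. In one slot, the stations with counter $i+1$ transmit if $i+1=d$. Those that remain fall back to $i$.

---

A *$g$-round* is an execution of $\mathcal V(0)$, starting with all counters at 0. Write $a_K(g)=\log^{(K-2)}g$ for finite $K$, and $a_\infty(g)=1$.

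LEMMA 4. *A $g$-round lasts at most $C_K2^ga_K(g)$ slots, where $C_K$ depends only on $K$, and $d\le\log^*g+2$. If at most $2^g$ stations are present, each leaves during the round with probability at least $1/9$.*

PROOF. The repetitions form a tree with $2^g/m_i$ nodes at depth $i$, each having $m_i$ leaves below it. A node at depth $i\ge1$ uses at most $e_{i-1}+1$ slots of its own. For $1\le i<d$ one has $m_i\ge e_{i-1}^2$ and $e_{i-1}>32$. As the $e_i$ decrease geometrically, the duration is at most
$$2^g\Bigl(e_{d-1}+1+\sum_{i=1}^{d-1}\frac2{e_{i-1}}\Bigr)\le2^g(e_{d-1}+2).$$
Either $e_{d-1}\le32$, or $d=K-1$ and $e_{d-1}=O(\log^{(K-2)}g)$. This proves the first assertion.

If $e_i\ge128$, then $e_{i+1}/8\le\log(e_i/8)$. So $e_i<128$ after at most $\log^*g$ steps, and two more steps reach 0. This bounds $d$.

For the last assertion, let each station keep updating its counter after it has left. Let $U$ be the set of leaves at which it is then due to transmit. These sets are independent across stations. A station belongs to the sample of a given node of depth $i$ with probability $2^{e_i-g}$. Given that it does, its behaviors below distinct children of that node are independent.

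Thus each leaf is in $U$ with probability $2^{-g}$. Two leaves whose last common ancestor has depth $i$ are both in $U$ with probability $2^{-g}2^{-e_i}$. It follows that $\mathbb E|U|=1$ and
$$\mathbb E|U|^2\le\sum_{i=0}^dm_i2^{-e_i}\le1+\sum_{j\ge0}4^{-j}<3,$$
because $e_1,\dots,e_d$ are distinct multiples of 4. By the Cauchy–Schwarz inequality, $U$ is nonempty with probability at least $1/3$. Given $U\neq\varnothing$, no other station is due to transmit at its first leaf with probability at least $(1-2^{-g})^{2^g-1}\ge1/e$. Finally $1/(3e)>1/9$. □

Since $n$ is unknown, the rounds are arranged in the usual sawtooth pattern (see Bender et al. [2]). For $G=1,2,\dots$, *sweep $G$* runs $24(G-g+1)$ successive $g$-rounds for each $g=G,G-1,\dots,1$. It ends with a slot in which all remaining stations transmit. The algorithm halts if there is no collision in this slot.

PROPOSITION 7. *This algorithm serves all $n$ stations using fair coins and at most $K$ states. For finite $K$, its mean duration is $O((n+1)\log^{(K-1)}(n+1))$. For $K=\infty$, its mean duration is at most $C_0(n+1)$ for an absolute constant $C_0$, and it uses at most $\log^*(t+1)+3$ states up to time $t$.*

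PROOF. By Lemma 4, sweep $G$ lasts $O(2^Ga_K(G))$ slots. Suppose that at most $2^g$ stations remain when its $g$-rounds begin. As $(8/9)^{24}\le1/16$, Markov's inequality shows that fewer than $2^{g-1}$ remain afterwards, except with probability $2\cdot16^{-(G-g+1)}$. These probabilities add up to less than $1/4$.

Let $G_0\ge1$ be minimal with $2^{G_0}\ge n$. Each sweep $G\ge G_0$ therefore empties the system with conditional probability at least $3/4$, and sweep $G_0+j$ is reached with probability at most $4^{-j}$. Since $a_K(G_0+j)\le(1+j)a_K(G_0)$, the mean duration is $O(2^{G_0}a_K(G_0))$, which is the stated bound. At time $t$ one has $g\le G\le t+1$, and Lemma 4 bounds the number of states. □

THEOREM 8 (Time and memory for one batch). *Fix $D$, $\beta$ and $K\ge2$. Among protocols satisfying (P$_\beta$) and $K_t\le K$ for all $t$, the optimal mean time to serve $n$ stations is $\Theta(n\log^{(K-1)}n)$. The lower bound holds for every initial configuration.*

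PROOF. Proposition 7 gives the upper bound. For the lower bound, fix $\varepsilon\in(0,1)$. Use Section 2 with $f(n)=\beta n$, $b=1/\beta$ and
$$J_k=D+M_1+\dots+M_k,\qquad W_k=\lceil J_k/\varepsilon\rceil,\qquad y_k=9\cdot2^kb(k+2)J_k/\varepsilon.$$
Put
$$c_k(t)=\sum_{j=1}^k\bigl(\varepsilon+J_j\mathbf 1_{\{t\text{ is $j$-exceptional}\}}\bigr).$$
We claim that, for $0\le k\le K$ and $s\le u$,
$$\Delta_k(s,u)\le M_1+\dots+M_k+\sum_{s\le t<u}c_k(t).\tag{7}$$
This is clear for $k=0$. Assume it for $k-1$. The term of index $i\in I$ in (3) is then at most
$$J_k+\sum_{t_i\le t<t_{i+1}}c_{k-1}(t)\le\sum_{t_i\le t<t_{i+1}}c_k(t),$$
because the interval is longer than $J_k/\varepsilon$ or contains a $k$-exceptional slot. Applying the induction hypothesis to $\Delta_{k-1}(s,t_1)$ as well gives (7).

Let $\tau$ be the time at which the system empties; one may assume $\mathbb E\tau<\infty$. By (2), $\mathbb E[c_K(t)\mid\mathcal F_t]\le2K\varepsilon$. Since $\Delta_K(0,\tau)=n$ and $\{t<\tau\}\in\mathcal F_t$, inequality (7) yields
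$$n\le J_K+2K\varepsilon\,\mathbb E\tau.\tag{8}$$

It remains to bound $J_K$, with constants depending on $K,D,\beta$. One has $J_1=2D$ and $2h\le\psi(h)\le3h/\beta$, so $1/\varepsilon\le L_2\le2^{O(1/\varepsilon)}$. For $2\le k\le K$, both $W_k$ and $y_k$ are then $O(L_k^2)$, whence $L_{k+1}\le2^{O(L_k^2)}$. For $C'$ large enough, $z_k=C'L_k^2$ satisfies $z_{k+1}\le2^{z_k}$ and $J_K\le z_K$, while $z_2\le2^{C/\varepsilon}$ for some $C$.

So $J_K$ is at most the $(K-1)$th iterate of $x\mapsto2^x$ evaluated at $C/\varepsilon$. Take $\varepsilon=2C/\log^{(K-1)}n$. For large $n$ this gives $J_K\le n/2$, and (8) becomes $\mathbb E\tau\ge n/(4K\varepsilon)$. □

**5. Reaching capacity.** The arrivals are now i.i.d. Poisson with mean $\lambda$. The *feedback* of a slot is the number of transmitters, capped at $D$.

DEFINITION 9. Consider a Poisson number of stations with mean $x>0$, carrying independent uniform labels in $[0,1]$. In each slot, a *batch rule* selects a Borel set of labels according to the past feedback, and the remaining stations with these labels transmit. The rule halts at a time $\tau$ determined by the feedback, when all stations have left. The *capacity* $\lambda^*$ is the supremum of $x/\mathbb E\tau$ over all $x$ and all batch rules.

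No limit on memory or precision is imposed in this definition. For $D=2$ it is known that $0.4877\le\lambda^*\le0.568$; see Mosely and Humblet [13] and Tsybakov and Likhanov [14]. The value of $\lambda^*$ is not needed below.

THEOREM 10 (Stability with optimal memory). *For every $\lambda<\lambda^*$, there is a protocol satisfying (P$_{1/2}$) such that:*

(1) *its transmitting sets and transition matrices depend only on the time and the feedback, and each new station draws a label from a fixed distribution on a finite set;*

(2) *starting from the empty system, the sequence $(N_t)$ is tight;*

(3) *it uses at most $\log^*t+c'$ states up to time $t$, where $c'$ depends only on $\lambda$ and $D$.*

By Theorem 5(2), the bound in (3) is optimal up to the additive constant, at every positive rate.

PROOF. Most stations will be served by a truncated batch rule, and the others by the algorithm of Section 4.

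*Step 1: a batch rule with finitely many labels.* Choose $x$, a batch rule and $\delta>0$ such that $\lambda\mathbb E\tau/x<1-\delta$. Put $\eta=\delta/(4C_0)$, with $C_0$ as in Proposition 7. For a large integer $F$, let $F'=\lfloor\delta F\rfloor\ge\delta F/2$.

Split a Poisson batch of mean $\lambda F$ into $\lfloor\lambda F/x\rfloor$ independent Poisson groups of mean $x$ and a remainder of mean less than $x$. Apply the rule to the groups in turn, and stop after $F-F'$ slots. By the law of large numbers, all the groups are served with probability tending to 1 as $F\to\infty$. By the Cauchy–Schwarz inequality, the number $\xi$ of stations left over then has mean $o(F)$. Fix $F$ so that $\mathbb E\xi\le\eta F$.

The truncated rule is a finite decision tree, so it involves only finitely many Borel sets. A station needs to store only its group and its cell in the partition that these sets generate.

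*Step 2: the protocol.* Divide time into frames of $F$ slots. The first $F-F'$ slots of frame $j\ge1$ apply the truncated rule to the arrivals of frame $j-1$. The $\xi_j$ stations left over move to a waiting state. The variables $\xi_j$ are i.i.d. copies of $\xi$.

The last $F'$ slots of each frame are reserved for successive *sessions*. A session starts at a frame boundary and takes all the waiting stations. It runs the algorithm of Proposition 7, with $K=\infty$, in the reserved slots. It ends with the frame in which that algorithm halts. The first session starts with frame 1 and is empty.

At any time, the stations outside the current session belong to one of two labeled batches or to the waiting state. They need a bounded number of states. Assertions (1) and (3) follow.

*Step 3: stability.* Let $\nu_i$ be the initial size of session $i$ and $\ell_i$ its length in frames. Given $\nu_i$, the length $\ell_i$ is independent of the variables $\xi_j$ of the frames from the start of that session onward, and $\nu_{i+1}$ is the sum of the first $\ell_i$ of them. So $(\nu_i)$ is a Markov chain, with
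$$\mathbb E[\ell_i\mid\nu_i]\le1+\frac{C_0(\nu_i+1)}{F'},\qquad\mathbb E[\nu_{i+1}\mid\nu_i]\le\eta F+\frac{\nu_i+1}2.\tag{9}$$
Its drift at $\nu$ is at most $-(\nu+1)/4$ outside a finite set. From any state it jumps to 0 with positive probability, because $\mathbb P(\xi=0)>0$. The number of visits to the finite set before a return to 0 therefore has a geometric tail. Summing the drift inequality up to this return (the comparison theorem of [11], Chapter 14) shows that $\sum_i(1+\nu_i)$, taken over one excursion from 0, is integrable.

The starts of the empty sessions thus divide time into i.i.d. cycles. By (9), the number $\Lambda$ of frames in a cycle is integrable. Let $\Xi<\infty$ be the number of stations left over during a cycle. For each $j\ge1$, the probability that the cycle containing frame $j$ has more than $m$ leftovers is at most
$$\sum_{r\ge0}\mathbb P(\Lambda>r,\ \Xi>m)=\mathbb E\bigl[\Lambda\mathbf 1_{\{\Xi>m\}}\bigr].$$
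This tends to 0 as $m\to\infty$, uniformly in $j$. Every station present during frame $j$ is a leftover of the current cycle or has arrived in frame $j-1$ or $j$. This proves (2). □

REMARK. Theorem 10 does not bound the common memory needed to keep the schedule. How many states are required when each station must also hold the schedule in its own memory is left open. Theorem 5 remains a lower bound in that setting.

## REFERENCES

[1] ALDOUS, D. J. (1987). Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels. *IEEE Trans. Inform. Theory* **33** 219–223.

[2] BENDER, M. A., FARACH-COLTON, M., HE, S., KUSZMAUL, B. C. and LEISERSON, C. E. (2005). Adversarial contention resolution for simple channels. In *Proc. 17th ACM SPAA* 325–332.

[3] CAPETANAKIS, J. I. (1979). Tree algorithms for packet broadcast channels. *IEEE Trans. Inform. Theory* **25** 505–515.

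[4] FAYOLLE, G., GELENBE, E. and LABETOULLE, J. (1977). Stability and optimal control of the packet switching broadcast channel. *J. ACM* **24** 375–386.

[5] FEDORTSEV, S. P. and RYLEEVA, N. A. (1995). A random multiple access algorithm with finite stack and packet loss. *Probl. Inf. Transm.* **31** 184–193.

[6] GILBERT, S. and NEWPORT, C. (2015). The computational power of beeps. In *Proc. 29th DISC*. arXiv:1508.03859.

[7] GOLDBERG, L. A. and LAPINSKAS, J. (2026). The instability of all backoff protocols. arXiv:2602.21315.

[8] HAJEK, B. and VAN LOON, T. (1982). Decentralized dynamic control of a multiaccess broadcast channel. *IEEE Trans. Automat. Control* **27** 559–569.

[9] KELLY, F. P. and MACPHEE, I. M. (1987). The number of packets transmitted by collision detect random access schemes. *Ann. Probab.* **15** 1557–1568.

[10] MATHYS, P. and FLAJOLET, P. (1985). $Q$-ary collision resolution algorithms in random-access systems with free or blocked channel access. *IEEE Trans. Inform. Theory* **31** 217–243.

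[11] MEYN, S. P. and TWEEDIE, R. L. (1993). *Markov Chains and Stochastic Stability*. Springer, London.

[12] MOHAMED, H. and ROBERT, P. (2010). Dynamic tree algorithms. *Ann. Appl. Probab.* **20** 26–51. arXiv:0809.3577.

[13] MOSELY, J. and HUMBLET, P. A. (1985). A class of efficient contention resolution algorithms for multiple access channels. *IEEE Trans. Commun.* **33** 145–151.

[14] TSYBAKOV, B. S. and LIKHANOV, N. B. (1987). Upper bound on the capacity of a random multiple-access system. *Probl. Inf. Transm.* **23** 224–236.

[15] TSYBAKOV, B. S. and MIKHAILOV, V. A. (1978). Free synchronous packet access in a broadcast channel with feedback. *Probl. Inf. Transm.* **14** 259–280.
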